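\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\SB}{\operatorname{\it SB}}
\newcommand{\SA}{\operatorname{\it SA}}
\newcommand{\SG}{\operatorname{\it SG}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Faithful representations for singular braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
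\subjclass[2020]{Primary: 20F36, Secondary: 20M30, 57K10}
\keywords{Singular braids, singular Artin monoids, linear groups, desingularization, Birman's conjecture}

\begin{abstract}
To each singular braid we attach a matrix over $\RR[q^{\pm1}]$ in which the variable $q$ enters only at the singular crossings, and we compute the $q$-width of an associated polynomial exactly. It follows that the singular braid monoid and the singular braid group are linear for every number of strands. The same holds for all singular Artin monoids and groups of spherical type. A second width argument proves Birman's conjecture, that desingularization is injective, for all singular Artin monoids of FC type.
\end{abstract}
\maketitle

\section*{Introduction}

Given a singular braid $\beta$ on $n$ strands, we construct a matrix $\Psi(\beta)$ over $\RR[q^{\pm1}]$ and a Laurent polynomial $H_\beta(q)$. Classical crossings act by constant matrices, so $q$ records only the singular crossings. Theorem \ref{width} identifies the $q$-width of $H_\beta$ with twice a combinatorial quantity, the depth of $\beta$, which vanishes only for classical braids. From this we deduce in Theorem \ref{linear} that the singular braid monoid $\SB_n$ and the singular braid group $\SG_n$ embed in $GL_N(\RR)$, where $N=d^4+4d$ and $d=n(n-1)/2$. The same theorem gives linearity for singular Artin monoids and groups of every spherical type.

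The monoid $\SB_n$ was introduced by Baez \cite{Baez} and Birman \cite{Birman} in connection with finite type invariants, and Fenn, Keyman and Rourke showed that it embeds in $\SG_n$ \cite{FKR}. Dasbach and Gemein found a faithful representation of $\SB_3$ \cite{DG}. The braid groups themselves are linear by the theorems of Bigelow \cite{Bigelow} and Krammer \cite{Krammer}, and the Lawrence--Krammer representation has been extended to singular braids, see \cite{BCK}. To our knowledge, the linearity of $\SB_n$ has remained open for all $n\geq4$.

Our starting point is an idea of Boden, Dies, Gaudreau, Gerlings, Harper and Nicas \cite{BDGGHN}. They let a virtual crossing act by a matrix with entries $q$ and $q^{-1}$, where $q$ is a variable that classical crossings do not see. The $q$-width of their virtual Alexander polynomial is then at most twice the virtual crossing number. This inequality can be strict, and their polynomial vanishes on some non-classical knots. We place $q$ at the singular crossings instead, and we choose the rest of the representation so that every contribution to the extreme coefficients is positive. The width can then be computed exactly, and faithfulness follows.

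Several ingredients have precedents. Degrees in an auxiliary variable were used by Shalen to certify reduced words in amalgams \cite{Shalen}. Douba and Tsouvalas combine this method with matrix entries that detect membership in a subgroup, and they prove linearity of doubles along compact subgroups \cite{DT}. Generators that are low rank perturbations of the identity, governed by a Gram matrix, go back to the Tits representation of a Coxeter group, and right-angled Artin groups on finite graphs are known to be linear \cite{Humphries,HW}. The right-angled Artin group inside $\SG_n$ is defined by an infinite graph on which the braid group acts. The main task is therefore to find an invariant Gram matrix of \emph{finite rank} with the correct zeros and signs.

We also study the desingularization map, which replaces a singular crossing by the difference of a positive and a negative crossing. Birman conjectured that it is injective on $\SB_n$ \cite{Birman}, and this was proved by Paris \cite{Paris}. The question extends to the singular Artin monoids introduced by Corran \cite{Corran}. It was settled in the right-angled case by Godelle and Paris \cite{GP} and in the dihedral case by East \cite{East}. Theorem \ref{Birman} proves it for every singular Artin monoid that has the centralizer property of Fenn, Rolfsen and Zhu. By \cite{GP} this covers all monoids of FC type. In particular it covers all spherical types, including $D_n$, $E_6$, $E_7$ and $E_8$, where we know of no earlier proof.

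Sections \ref{section-1} and \ref{section-2} describe the structure of singular Artin monoids. In Section \ref{section-3} we construct the kernel from which the Gram matrix is built. The width is computed in Section \ref{section-4}, and linearity is deduced in Section \ref{section-5}. Section \ref{section-6} treats desingularization and depends only on the first two sections.

\section{Background on singular braids}\label{section-1}

In this section we recall the monoids under study and the results about them that we will use.

A singular braid is a braid in which finitely many pairs of strands are allowed to meet in transverse double points. The monoid $\SB_n$ is generated by the classical crossings $\si_i^{\pm1}$ and the singular crossings $\tau_i$, for $1\leq i\leq n-1$. We give its presentation in the generality of an arbitrary Coxeter matrix.

Let $(m_{st})$ be a Coxeter matrix on a finite set $S$, with Coxeter group $W$ and Artin group $A$. For $s\neq t$ with $m_{st}<\infty$, let $\Pi_{st}=\si_t\si_s\si_t\cdots$ be the alternating word with $m_{st}-1$ letters. Put $r=t$ if $m_{st}$ is odd and $r=s$ if $m_{st}$ is even. The \emph{singular Artin monoid} $\SA$ has generators $\si_s,\si_s^{-1},\tau_s$ for $s\in S$. Its relations say that $\si_s$ and $\si_s^{-1}$ are mutually inverse, and that
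\begin{equation}\label{relations}
\begin{aligned}
\si_s\Pi_{st}&=\Pi_{st}\si_r &&\text{if $s\ne t$ and $m_{st}<\infty$,}\\
\tau_s\Pi_{st}&=\Pi_{st}\tau_r &&\text{if $s\ne t$ and $m_{st}<\infty$,}\\
\tau_s\tau_t&=\tau_t\tau_s &&\text{if $m_{st}=2$,}\\
\si_s\tau_s&=\tau_s\si_s &&\text{for all $s$.}
\end{aligned}
\end{equation}
The \emph{singular Artin group} $\SG$ is the group with the same presentation. In type $A_{n-1}$ we obtain $\SB_n$ and $\SG_n$. Sending both $\si_s$ and $\tau_s$ to $\si_s$ defines a retraction $\SA\to A$, so we may regard $A$ as a submonoid of $\SA$.

The Coxeter matrix has \emph{spherical type} if $W$ is finite. It has \emph{FC type} if a subset $X\subset S$ generates a finite subgroup of $W$ whenever $m_{st}<\infty$ for all $s,t\in X$. Both spherical and right-angled matrices have FC type.

\begin{definition}
The monoid $\SA$ has the \emph{FRZ property} if, for every $s\in S$ and every integer $k\neq0$, the elements $\si_s^k$, $\si_s$ and $\tau_s$ have the same centralizer in $\SA$.
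\end{definition}

For $\SB_n$, the two parts of the next theorem are due to Fenn, Keyman and Rourke \cite{FKR} and to Fenn, Rolfsen and Zhu \cite{FRZ}, respectively.

\begin{theorem}[Godelle--Paris \cite{GP}]\label{known}
\begin{enumerate}
\item[(i)] The natural map $\SA\to\SG$ is injective.
\item[(ii)] If the Coxeter matrix has FC type, then $\SA$ has the FRZ property.
\end{enumerate}
\end{theorem}

\section{Singular letters and their colors}\label{section-2}

In this section we separate the singular part of an element of $\SA$ from its classical part. The resulting decomposition is due to Paris \cite{Paris} and to Godelle and Paris \cite{GP}. We derive it in the form that we need.

Let $G$ be a group and let $\Om\subset G$ be closed under conjugation. Define
\[
\cA(\Om)=\langle\, x_a\ (a\in\Om)\mid x_ax_b=x_bx_a \text{ whenever } ab=ba\,\rangle,
\]
and let $\cM(\Om)$ be the monoid with the same presentation. The group $G$ acts on both by $g\cdot x_a=x_{gag^{-1}}$, so we can form $\cA(\Om)\rtimes G$ and $\cM(\Om)\rtimes G$.

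\begin{definition}
A \emph{coloring} of $\Om$ is an equivariant map $c\colon\Om\to C$ to a $G$-set such that distinct commuting elements of $\Om$ have distinct colors. It is \emph{finite} if $C$ is finite.
\end{definition}

For an Artin group $A$ we always take
\[
\Om=\{g\si_sg^{-1}\mid g\in A,\ s\in S\}.
\]
We let $C$ be the set of reflections of $W$, and we let $c(a)$ be the image of $a$ in $W$. In the braid group, $\Om$ is the set of half twists, and the color of a half twist is the pair of points that it exchanges.

\begin{lemma}\label{letters}
Suppose that $\SA$ has the FRZ property, and let $a,b\in\Om$.
\begin{enumerate}
\item[(i)] If $a=g\si_sg^{-1}$, then $\tau_a=g\tau_sg^{-1}$ depends only on $a$. Hence $h\tau_ah^{-1}=\tau_{hah^{-1}}$ for all $h\in A$.
\item[(ii)] If $a^k=b^k$ for some $k\neq0$, then $a=b$. Hence an element of $A$ that commutes with $a^k$ commutes with $a$.
\item[(iii)] If $a$ and $b$ commute, then so do $\tau_a$ and $\tau_b$.
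\item[(iv)] The map $c$ is a coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u\si_s^ku^{-1}=\si_t^k$ with $u\in A$ and $k\neq0$. There is a homomorphism $A\to\ZZ$ that sends $\si_{s'}$ to $1$ if $s'$ is joined to $s$ by a path of edges with odd labels, and to $0$ otherwise. Applying it shows that $t$ is joined to $s$ by such a path. By \eqref{relations} there is then an element $h\in A$ with $h\si_sh^{-1}=\si_t$ and $h\tau_sh^{-1}=\tau_t$. Since $h^{-1}u$ commutes with $\si_s^k$, it commutes with $\si_s$ and with $\tau_s$. Therefore
\[
u\si_su^{-1}=\si_t\qquad\text{and}\qquad u\tau_su^{-1}=\tau_t.
\]
This proves (i) and the first claim of (ii). The second claim follows by applying the first to $a$ and a conjugate of $a$.

For (iii), write $a=g\si_sg^{-1}$. By (i) we have $a\tau_ba^{-1}=\tau_b$, so $g^{-1}\tau_bg$ commutes with $\si_s$. It therefore commutes with $\tau_s$, as required.

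For (iv), let $\cM'$ be the monoid on the letters $x_a$ in which the relation $x_ax_b=x_bx_a$ is imposed only when $ab=ba$ and $c(a)\neq c(b)$. The group $A$ acts on $\cM'$. The assignment $\si_s\mapsto\si_s$, $\tau_s\mapsto x_{\si_s}$ respects \eqref{relations}, because distinct elements of $S$ are distinct reflections. It defines a homomorphism $\SA\to\cM'\rtimes A$ that sends $\tau_a$ to $x_a$. If $a\neq b$ commute, then (iii) gives $x_ax_b=x_bx_a$ in $\cM'$. A word of length two can be changed only by a defining relation on its own two letters, so $c(a)\neq c(b)$.
\end{proof}

\begin{proposition}\label{semidirect}
If $\SA$ has the FRZ property, then
\[
\SA\cong\cM(\Om)\rtimes A\qquad\text{and}\qquad\SG\cong\cA(\Om)\rtimes A,
\]
and $\tau_a$ corresponds to $x_a$ under both isomorphisms.
\end{proposition}

\begin{proof}
In each case the assignment $\si_s\mapsto\si_s$, $\tau_s\mapsto x_{\si_s}$ respects \eqref{relations}. By Lemma \ref{letters}(i) and (iii), the assignment $g\mapsto g$, $x_a\mapsto\tau_a$ defines a homomorphism in the opposite direction. The two are mutually inverse on generators.
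\end{proof}

\section{Commutation kernels}\label{section-3}

In this section we measure the failure of two elements of $\Om$ to commute by a nonnegative function of finite rank. Let $G$ be any group and let $\Om\subset G$ be closed under conjugation.

\begin{definition}
A \emph{commutation kernel} is a function $\ga\colon\Om\times\Om\to\RR$ with the following properties.
\begin{enumerate}
\item[(K1)] $\ga(gag^{-1},gbg^{-1})=\ga(a,b)$ for all $g\in G$.
\item[(K2)] $\ga(a,b)\geq0$, with equality exactly when $ab=ba$.
\item[(K3)] The functions $\ga_b=\ga(\,\cdot\,,b)$, for $b\in\Om$, span a finite-dimensional real vector space $U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{kernel}
Let $\varrho\colon G\to GL_d(\CC)$ be faithful.
\begin{enumerate}
\item[(i)] If $\varrho(G)$ contains no unipotent matrix other than the identity, then $\Om$ has a commutation kernel.
\item[(ii)] If $\varrho$ is unitary, then $\Om$ has a commutation kernel with $\dim U\leq d^4$.
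\end{enumerate}
\end{lemma}

\begin{proof}
For (i), set
\[
\ga(a,b)=\sum_{k=1}^d\left|\tr\left(\varrho(aba^{-1}b^{-1})^k\right)-d\,\right|^2.
\]
Property (K1) is clear. By Newton's identities, $\ga(a,b)=0$ exactly when $\varrho(aba^{-1}b^{-1})$ is unipotent, and this gives (K2). Each $\ga_b$ is a polynomial in the real and imaginary parts of the entries of $\varrho(a)$ and $\varrho(a)^{-1}$. Its degree is bounded independently of $b$, which gives (K3).

For (ii), set $\ga(a,b)=\|\varrho(a)\varrho(b)-\varrho(b)\varrho(a)\|^2$, using the Hilbert--Schmidt norm. Properties (K1) and (K2) are clear. Each $\ga_b$ is the value at $\varrho(a)$ of a Hermitian form on the space of $d\times d$ matrices. Such forms make up a real vector space of dimension $d^4$.
\end{proof}

We now recall the facts about Lawrence--Krammer representations that allow us to apply this lemma.

Budney \cite{Budney} showed that, for suitable algebraically independent parameters of modulus one, the Lawrence--Krammer representation of $B_n$ preserves a definite Hermitian form. It is faithful for such parameters by \cite{Bigelow,Krammer}. Thus
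\begin{equation}\label{unitary}
B_n\text{ embeds in }U(d),\qquad d=n(n-1)/2.
\end{equation}

For an Artin group $A$ of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, there is a faithful representation $\varrho$ over $\ZZ[\mu^{\pm1},\nu^{\pm1}]$ with the following property. If
\[
\varrho(g)=\sum_{i=k}^h M_i(\mu)\,\nu^i,\qquad M_k\neq0,\quad M_h\neq0,
\]
then the word length of $g$ with respect to the finite set of simple elements of $A$ equals $\max(h-k,h,-k)$. This is \cite[Theorem 6.1]{Krammer} for the braid groups, and it is extended to the other types in \cite[Section 5]{CW}. Finally, every Artin group of spherical type embeds in a finite direct product of groups of these types, by a theorem of Crisp \cite{Crisp}.

\begin{proposition}\label{no-unipotents}
Every Artin group of spherical type has a faithful complex representation whose image contains no unipotent matrix other than the identity.
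\end{proposition}

\begin{proof}
The property passes to subgroups and to finite direct products, so it suffices to consider the representations $\varrho$ above. Let $d$ be the dimension of $\varrho$, and suppose that $\varrho(g)$ is unipotent. For $m\geq0$ we have
\[
\varrho(g^m)=\sum_{j=0}^{d-1}\binom mj(\varrho(g)-I)^j.
\]
The exponents of $\nu$ on the right are bounded independently of $m$. Hence the powers of $g$ have bounded word length, and $g$ has finite order. A unipotent matrix of finite order in characteristic zero is the identity. To finish, specialize $\mu$ and $\nu$ to algebraically independent complex numbers.
\end{proof}

\section{The representation and its $q$-width}\label{section-4}

In this section we define the representation $\Psi$ and compute the width of the associated polynomial. Throughout, $G$ is a group and $\Om\subset G$ is closed under conjugation. We fix a finite coloring $c\colon\Om\to C$ and a commutation kernel $\ga$.

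\subsection*{The representation}
Let $V=\RR^C\oplus\RR^C\oplus U$, and let $\{\mathbf e_i\}_{i\in C}$ be the standard basis of $\RR^C$. The group $G$ acts on the first two summands by permuting the basis. It acts on $U$ by $(g\varphi)(a)=\varphi(g^{-1}ag)$, and (K1) gives $g\ga_b=\ga_{gbg^{-1}}$. For $a\in\Om$, define vectors $v_a^\pm\in V$ and linear forms $f_a^\pm$ on $V$ by
\begin{gather*}
v_a^+=(\mathbf e_{c(a)},0,\ga_a),\qquad v_a^-=(0,\mathbf e_{c(a)},\ga_a),\\
f_a^\pm(y^+,y^-,\varphi)=y^\pm_{c(a)}+\varphi(a).
\end{gather*}
For signs $\ep$ and $\ep'$ we have
\[
f_a^\ep(v_b^{\ep'})=\delta_{\ep,\ep'}\,\delta_{c(a),c(b)}+\ga(a,b).
\]
By (K2) and the definition of a coloring, it follows that
\begin{equation}\label{Gram}
f_a^\ep(v_b^{\ep'})\ \begin{cases}
=\delta_{\ep,\ep'}&\text{if $a=b$,}\\
=0&\text{if $a\neq b$ and $ab=ba$,}\\
>0&\text{if $ab\neq ba$.}
\end{cases}
\end{equation}

Define $E_a^\ep\in\operatorname{End}(V)$ by $E_a^\ep(v)=f_a^\ep(v)\,v_a^\ep$. The first line of \eqref{Gram} says that $E_a^+$ and $E_a^-$ are idempotents whose product in either order is zero. Extend scalars to $\RR[q^{\pm1}]$, and let $X_a$ act as $q$ on $v_a^+$, as $q^{-1}$ on $v_a^-$, and as the identity on the common kernel of $f_a^+$ and $f_a^-$. Then
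\begin{equation}\label{powers}
X_a^k=I+(q^k-1)E_a^++(q^{-k}-1)E_a^-\qquad\text{for all }k\in\ZZ.
\end{equation}

\begin{proposition}
The action of $G$ on $V$ and the assignment $x_a\mapsto X_a$ define a representation
\[
\Psi\colon\cA(\Om)\rtimes G\longrightarrow GL\left(V\otimes\RR[q^{\pm1}]\right).
\]
\end{proposition}

\begin{proof}
If $a\neq b$ commute, then $E_a^\ep E_b^{\ep'}=E_b^{\ep'}E_a^\ep=0$ by \eqref{Gram}, so $X_a$ and $X_b$ commute. For $g\in G$ and $v\in V$ we have $gv_a^\ep=v_{gag^{-1}}^\ep$ and $f_{gag^{-1}}^\ep(gv)=f_a^\ep(v)$. Hence $gX_ag^{-1}=X_{gag^{-1}}$.
\end{proof}

Let $\mathbf 1=(\sum_i\mathbf e_i,\sum_i\mathbf e_i,0)\in V$, and let $\ell$ be the linear form that adds up all coordinates of the first two summands. Both are $G$-invariant, and
\begin{equation}\label{ends}
f_a^\ep(\mathbf 1)=1=\ell(v_a^\ep)\qquad\text{for all $a$ and $\ep$.}
\end{equation}

\begin{definition}
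For $\beta\in\cA(\Om)\rtimes G$, we set
\[
H_\beta(q)=\ell\big((\Psi(\beta)-I)\mathbf 1\big)\in\RR[q^{\pm1}].
\]
The \emph{$q$-width} of a nonzero Laurent polynomial is the difference between its largest and smallest exponents.
\end{definition}

If $\beta=wg$ with $w\in\cA(\Om)$ and $g\in G$, then $H_\beta=H_w$. In particular $H_g=0$.

\subsection*{The width}
Consider a word
\begin{equation}\label{word}
w=x_{a_1}^{k_1}x_{a_2}^{k_2}\cdots x_{a_r}^{k_r},\qquad k_i\neq0.
\end{equation}
We call it \emph{reduced} if, whenever $i<j$ and $a_i=a_j$, there is an index $l$ with $i<l<j$ such that $a_l$ does not commute with $a_i$. Every element of $\cA(\Om)$ is represented by a reduced word. Indeed, if the condition fails then two syllables can be merged, so any representative with $r$ minimal is reduced.

The \emph{weight} of a sequence $i_1<\cdots<i_p$ is $|k_{i_1}|+\cdots+|k_{i_p}|$. The sequence is a \emph{chain} if $p\ge1$ and, for every $j<p$, the elements $a_{i_j}$ and $a_{i_{j+1}}$ do not commute. The \emph{depth} of a nonempty reduced word is the largest weight of a chain. It is a positive integer.

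\begin{theorem}\label{width}
Let $w$ be a nonempty reduced word of depth $D$. Then the largest exponent in $H_w(q)$ is $D$, the smallest is $-D$, and the coefficients of $q^{D}$ and $q^{-D}$ are positive. In particular, $H_w$ has $q$-width $2D$, and $\Psi$ is injective on $\cA(\Om)$.
\end{theorem}

\begin{proof}
Substitute \eqref{powers} in \eqref{word}, expand the product, and use \eqref{ends}. This gives
\begin{equation}\label{expansion}
H_w(q)=\sum\ \prod_{j=1}^p\left(q^{\ep_jk_{i_j}}-1\right)\ \prod_{j=1}^{p-1}f_{a_{i_j}}^{\ep_j}\!\left(v_{a_{i_{j+1}}}^{\ep_{j+1}}\right),
\end{equation}
where the sum is over all nonempty sequences $i_1<\cdots<i_p$ and all signs $\ep_1,\ldots,\ep_p$.

Consider a nonzero term. By \eqref{Gram}, any two consecutive elements $a_{i_j}$ and $a_{i_{j+1}}$ are equal or do not commute. Whenever they are equal, reducedness provides an index between $i_j$ and $i_{j+1}$ whose element does not commute with them. Inserting one such index for each equal pair produces a chain. Hence the weight of the original sequence is at most $D$, and it is strictly smaller unless that sequence is already a chain.

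The largest exponent in the term is $\sum_j\max(\ep_jk_{i_j},0)$. This is at most the weight of the sequence, with equality exactly when each $\ep_j$ is the sign of $k_{i_j}$. So no exponent in \eqref{expansion} exceeds $D$. The terms that contribute to $q^D$ are exactly the chains of weight $D$, each taken with this one choice of signs. By the last line of \eqref{Gram}, each of them contributes a positive number, and there is at least one of them. Thus the coefficient of $q^D$ is positive.

The same argument with the opposite signs treats the smallest exponent. Finally, a nontrivial element of $\cA(\Om)$ is represented by a nonempty reduced word $w$, and $H_w\neq0$ implies that $\Psi(w)\neq I$.
\end{proof}

\section{Linearity of singular braid groups}\label{section-5}

In this section we combine $\Psi$ with a faithful representation of the classical part.

\begin{proposition}\label{criterion}
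Let $G$ be a subgroup of $GL_d(\CC)$. Suppose that $\Om\subset G$ is closed under conjugation and has a finite coloring and a commutation kernel. Then $\cA(\Om)\rtimes G$ embeds in $GL_N(\RR[q^{\pm1}])$, where $N=2|C|+\dim U+2d$.
\end{proposition}

\begin{proof}
Take the direct sum of $\Psi$ with the composite
\[
\cA(\Om)\rtimes G\longrightarrow G\subset GL_d(\CC)\subset GL_{2d}(\RR).
\]
Suppose that $wg$ lies in the kernel, with $w\in\cA(\Om)$ and $g\in G$. The second summand shows that $g=1$. Then $\Psi(w)=I$, so $w=1$ by Theorem \ref{width}.
\end{proof}

\begin{theorem}\label{linear}
\begin{enumerate}
\item[(i)] For every $n\geq2$, the group $\SG_n$ and the monoid $\SB_n$ embed in $GL_N(\RR)$, where $N=d^4+4d$ and $d=n(n-1)/2$.
\item[(ii)] Every singular Artin group and every singular Artin monoid of spherical type embeds in $GL_N(\RR)$ for some $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
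By Theorem \ref{known}(i) it suffices to treat the groups. By Theorem \ref{known}(ii) and Proposition \ref{semidirect} we have $\SG\cong\cA(\Om)\rtimes A$. The coloring in Lemma \ref{letters}(iv) is finite because $W$ is finite. Proposition \ref{no-unipotents} and Lemma \ref{kernel}(i) provide a commutation kernel. Hence Proposition \ref{criterion} embeds $\SG$ in $GL_N(\RR[q^{\pm1}])$ for some $N$.

For the braid group we use \eqref{unitary} and Lemma \ref{kernel}(ii) instead. Here $|C|=d$ and $\dim U\leq d^4$, so we may take $N=d^4+4d$.

Since $\SG$ is finitely generated, its image lies in $GL_N(F[q^{\pm1}])$ for a countable subfield $F\subset\RR$. Evaluation at a real number transcendental over $F$ is injective on $F[q^{\pm1}]$, and this gives an embedding in $GL_N(\RR)$.
\end{proof}

The theorems of Mal'cev and Tits on linear groups now give the following.

\begin{corollary}
Singular Artin groups of spherical type, and in particular the groups $\SG_n$, are residually finite. Each of their subgroups is virtually solvable or contains a free group of rank two.
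\end{corollary}

\begin{remark}
If $\beta\in\SG_n$ is written with $m$ letters $\tau_i^{\pm1}$, then all exponents in $\Psi(\beta)$ lie between $-m$ and $m$. So the $q$-width of $H_\beta$ is at most $2m$. This is the counterpart of the inequality for virtual crossings in \cite{BDGGHN}. Theorem \ref{width} determines the width exactly, and it shows that $H_\beta=0$ only when $\beta\in B_n$.
\end{remark}

We give two examples of formula \eqref{expansion}. In both, $z=q+q^{-1}-2$.

\begin{example}
In $\SB_4$ we have
\[
H_{\tau_1}=z,\qquad H_{\tau_1\tau_3}=2z,\qquad H_{\tau_1\tau_2}=2z+\ga(\si_1,\si_2)\,z^2.
\]
The two singular crossings of $\tau_1\tau_3$ can be placed at the same height, and the width is $2$. Those of $\tau_1\tau_2$ form a chain, and the width is $4$.
\end{example}

\begin{example}
Let $\beta=\tau_2^{-1}\si_1^2\tau_2\si_1^{-2}\in\SG_3$. Then $\beta=x_a^{-1}x_b$, where $a=\si_2$ and $b=\si_1^2\si_2\si_1^{-2}$. These two half twists are distinct and have the same color. We find
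\[
H_\beta=2z+2(q-1)(q^{-1}-1)+\ga(a,b)\,z^2=\ga(a,b)\,z^2.
\]
The contributions of the colors cancel, and $\beta$ is detected by the kernel alone.
\end{example}

\section{The desingularization map}\label{section-6}

In this section we prove Birman's conjecture for singular Artin monoids with the FRZ property. The \emph{desingularization map} is the multiplicative homomorphism
\[
\eta\colon\SA\longrightarrow\ZZ[A],\qquad\eta(\si_s^{\pm1})=\si_s^{\pm1},\qquad\eta(\tau_s)=\si_s-\si_s^{-1}.
\]

\begin{theorem}\label{Birman}
If $\SA$ has the FRZ property, then $\eta$ is injective. In particular, $\eta$ is injective for every singular Artin monoid of FC type.
\end{theorem}

The proof uses the fact that multiplying a nonzero Laurent polynomial by $q-1$ leaves at least two nonzero terms, namely the two extreme ones. The role of $q$ will be played by the square of an element of $\Om$.

Assume from now on that $\SA$ has the FRZ property. Let $P$ be the kernel of $A\to W$, so that $e^2\in P$ for every $e\in\Om$. Let $\deg\colon A\to\ZZ$ be the homomorphism that sends every $\si_s$ to $1$.

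Fix $a\in\Om$. Let $Y=\langle a^2\rangle\backslash P$, and regard $\ZZ[Y]$ as a right $\ZZ[P]$-module. The map
\[
\pi\colon Y\longrightarrow\Om,\qquad\pi(\langle a^2\rangle h)=h^{-1}ah,
\]
is well defined and satisfies $\pi(\xi h)=h^{-1}\pi(\xi)h$ for $\xi\in Y$ and $h\in P$. All of its values have color $c(a)$. For $y\in\ZZ[Y]$, let $\Sigma(y)\subset\Om$ be the image under $\pi$ of the support of $y$. We write $y=\sum_by_b$, where $y_b$ is supported on $\pi^{-1}(b)$.

\begin{lemma}\label{spread}
Let $y\in\ZZ[Y]$ and $e\in\Om$, and put $y'=y(e^2-1)$.
\begin{enumerate}
\item[(i)] If some element of $\Sigma(y)$ does not commute with $e$, then $|\Sigma(y')|\geq2$.
\item[(ii)] If every element of $\Sigma(y)$ commutes with $e$ and $e\notin\Sigma(y)$, then $\Sigma(y')=\Sigma(y)$.
\item[(iii)] If $|\Sigma(y)|\geq2$, then $|\Sigma(y')|\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $b\in\Sigma(y)$ does not commute with $e$. By Lemma \ref{letters}(ii), the elements $b_k=e^{-2k}be^{2k}$ for $k\in\ZZ$ are distinct. We have
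\[
y'_{b_k}=y_{b_{k-1}}e^2-y_{b_k}.
\]
Let $k_0$ and $k_1$ be the smallest and largest values of $k$ for which $y_{b_k}\neq0$. Then $b_{k_0}$ and $b_{k_1+1}$ are distinct elements of $\Sigma(y')$.

For (ii), right multiplication by $e^2$ preserves $\pi^{-1}(b)$ for each $b\in\Sigma(y)$. We claim that all of its orbits on this set are infinite. Suppose that $e^{2k}$ fixes $\langle a^2\rangle h\in\pi^{-1}(b)$, with $k\neq0$. Then $e^{2k}=h^{-1}a^{2l}h=b^{2l}$ for some $l$. Taking degrees gives $l=k$, so $e=b$ by Lemma \ref{letters}(ii). This contradicts $e\notin\Sigma(y)$. A nonzero element of finite support cannot be fixed by a permutation with infinite orbits. Thus $y'_b=y_b(e^2-1)\neq0$ for every $b\in\Sigma(y)$, and $y'$ has no other components.

For (iii), by (i) we may assume that $e$ commutes with every element of $\Sigma(y)$. If $e$ belonged to $\Sigma(y)$, it would commute with a different element of the same color, contrary to Lemma \ref{letters}(iv). So (ii) applies.
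\end{proof}

\begin{proposition}\label{divisor}
Let $a,a_1,\ldots,a_r\in\Om$, and suppose that
\[
(a_1^2-1)\cdots(a_r^2-1)\in(a^2-1)\,\ZZ[P].
\]
Then $x_{a_1}\cdots x_{a_r}=x_aw$ for some $w\in\cM(\Om)$ of length $r-1$.
\end{proposition}

\begin{proof}
Let $y^{(0)}\in\ZZ[Y]$ be the trivial coset, and put $y^{(i)}=y^{(i-1)}(a_i^2-1)$. Since $y^{(0)}(a^2-1)=0$, the hypothesis gives $y^{(r)}=0$.

We have $\Sigma(y^{(0)})=\{a\}$. By Lemma \ref{spread}(ii), the equality $\Sigma(y^{(i)})=\{a\}$ persists as long as the elements $a_i$ are different from $a$ and commute with $a$. Since $y^{(r)}=0$, there is a first index $j$ at which one of these two conditions fails. If $a_j$ did not commute with $a$, then parts (i) and (iii) of the lemma would give $|\Sigma(y^{(i)})|\geq2$ for all $i\geq j$, which is impossible for $i=r$. Hence $a_j=a$. The elements $a_1,\ldots,a_{j-1}$ commute with $a$, so the letter $x_{a_j}$ can be moved to the front.
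\end{proof}

\begin{proof}[Proof of Theorem \ref{Birman}]
The assignment $\si_s\mapsto\si_s$, $\tau_s\mapsto\tau_s\si_s$ respects \eqref{relations}. It defines an automorphism of $\SA$, whose inverse sends $\tau_s$ to $\tau_s\si_s^{-1}$. Let $\eta'$ be this automorphism followed by $\eta$. It suffices to prove that $\eta'$ is injective. In the notation of Proposition \ref{semidirect}, we have
\[
\eta'(x_{a_1}\cdots x_{a_r}g)=(a_1^2-1)\cdots(a_r^2-1)\,g.
\]
The component of lowest degree on the right is $(-1)^rg$, and the highest degree that occurs is $\deg g+2r$. So the image determines both $g$ and $r$.

It remains to show that two elements $w,w'\in\cM(\Om)$ of the same length $r$ with $\eta'(w)=\eta'(w')$ are equal. We use induction on $r$, the case $r=0$ being trivial. Write $w=x_aw_1$. Then $\eta'(w')\in(a^2-1)\ZZ[P]$, so Proposition \ref{divisor} gives $w'=x_aw_1'$. Since $a^2$ has infinite order, left multiplication by $a^2-1$ is injective on $\ZZ[P]$. Thus $\eta'(w_1)=\eta'(w_1')$, and $w_1=w_1'$ by induction.

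The last statement of the theorem follows from Theorem \ref{known}(ii).
\end{proof}

\subsection*{Concluding Remarks}

For an arbitrary Coxeter matrix, Theorem \ref{Birman} reduces Birman's conjecture to the FRZ property, which we have not proved in that generality. Part of this property is also necessary. If $\eta$ is injective and $g\in A$ commutes with $\si_s$, then $\eta(g\tau_s)=\eta(\tau_sg)$, so $g$ commutes with $\tau_s$.

The dimension in Theorem \ref{linear}(i) grows like $n^8$, and we have made no attempt to minimize it. Our argument does not decide whether an extension of the Lawrence--Krammer representation in its original dimension $n(n-1)/2$ can be faithful on $\SB_n$ for $n\geq4$. It would be interesting to settle this, and to find analogues of both theorems for braids that have virtual as well as singular crossings.

\end{document}
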